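\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{Gapsets in cones and the extended Wilf conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be the monoid of lattice points of a pointed rational cone of dimension $d$. Let $S \subset \C$ be a submonoid with $g \ge 1$ gaps and $e$ minimal generators, and let $n$ be the number of its elements preceding its largest gap for a monomial order. In 2018, Garc\'ia-Garc\'ia, Mar\'in-Arag\'on and Vigneron-Tenorio conjectured that $en \ge n+g+1$, as an extension of Wilf's conjecture on numerical semigroups. We prove their conjecture for every cone of dimension $d \ge 2$. The proof uses filtrations in cones resembling the \emph{gapset filtrations} of Eliahou and Fromentin, with one filtration for each generator of $S$.
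\end{abstract}

\maketitle

\section{Introduction}
Let $\N=\{0,1,2,\dots\}$. An \emph{integer cone} of dimension $d$ is a set $\C=K \cap \N^p$, where $K \subseteq \R_{\ge 0}^p$ is a rational polyhedral cone of dimension $d$. A \emph{$\C$-semigroup} is a submonoid $S \subseteq \C$ such that $\C \setminus S$ is finite. For $\C=\N$ these are the numerical semigroups, and for $\C=\N^d$ the generalized numerical semigroups of \cite{FPU}.

\smallskip
The elements of $\C \setminus S$ are the \emph{gaps} of $S$, and their number $g$ is its \emph{genus}. The nonzero elements of $S$ which are not sums of two nonzero elements of $S$ are its \emph{minimal generators}. They form a finite set $P$, whose cardinality $e$ is the \emph{embedding dimension}. Now let $\prec$ be a monomial order on $\N^p$ for which every element has finitely many predecessors. If $g \ge 1$, the largest gap $\varphi$ is the \emph{Frobenius element} of $S$, and we set
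$$
n=|\{s \in S \mid s \prec \varphi\}|.
$$

For numerical semigroups, Wilf \cite{W} asked in 1978 whether $en \ge n+g$ always holds. Forty years later, Garc\'ia-Garc\'ia, Mar\'in-Arag\'on and Vigneron-Tenorio \cite{GMV} introduced $\C$-semigroups and conjectured that they satisfy
\begin{equation}\label{extended}
en \,\ge\, n+g+1.
\end{equation}
This is known as the \emph{extended Wilf conjecture}. For $d=1$ the term $+1$ must be dropped, and one is back to Wilf's question. For $d \ge 2$, the conjecture has so far been established for special families only, and it is still stated as a conjecture in the recent preprint \cite{BCD}.

\smallskip
Our main result is that \emph{inequality \eqref{extended} holds for all $\C$-semigroups and all such orders, in every dimension $d \ge 2$}. For $\C=\N^d$, we further obtain
\begin{equation}\label{third}
en \,\ge\, \frac d3\,(n+g),
\end{equation}
which is optimal up to the constant $3$. We do not settle the original case $d=1$.

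\smallskip
Our argument bears some resemblance to the method of Eliahou and Fromentin \cite{EF}. They cut the set of gaps of a numerical semigroup into layers whose width is the multiplicity $m$, and translate these layers into a single window, where they become nested. They then compare the nested sequences for the widths $m$ and $m+1$ by means of injections with disjoint images. Here we perform a similar cut for each minimal generator, and compare all the resulting windows with the narrowest one. This comparison loses a factor of at most $2$. In dimension at least $2$ the loss can be recovered, since the layers shrink as one approaches the apex of the cone.

\smallskip
The text is organized in the following way. Section~\ref{section background} reviews earlier work and replaces monomial orders by linear forms. In Section~\ref{section gapsets}, we define gapsets in a cone, their depth and their filtrations. Section~\ref{section one} disposes of depth $1$. The core of the proof occupies Sections~\ref{section lower} and~\ref{section rows}, where we bound $en$ from below by a sum of weights, and then show that this sum exceeds $n+g$. Section~\ref{section further} contains the proof of \eqref{third}, an asymptotic analogue for all cones, and an open question.

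\section{Background}\label{section background}

\subsection{Wilf's conjecture}
For a numerical semigroup of multiplicity $m$, the integer $n+g$ is the conductor $c$. The inequality $en \ge c$ is known to hold for $e \le 3$ \cite{FGH}, for $c \le 3m$ \cite{E1} and for $e \ge m/3$ \cite{E2}, among other cases. The preprint \cite{Al} shows that it holds for $e=4$ and has at most finitely many exceptions.

Zhai \cite{Z} proved an asymptotic form of it for fixed $e$. He did so by writing one inequality for each minimal generator and adding them up. That idea is also present in Proposition~\ref{lower} below.

\subsection{Two extensions}
Here is the statement that we shall prove.

\begin{conjecture}[{\cite[Conjecture 14]{GMV}, case $d \ge 2$}]\label{conj}
Let $\C$ be an integer cone of dimension $d \ge 2$, and let $S \not= \C$ be a $\C$-semigroup. Then $en \ge n+g+1$ for every monomial order in which each element has finitely many predecessors.
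\end{conjecture}

It was checked in \cite{GMV} for several infinite families and by computer, and in \cite{BGS} for certain symmetric and pseudo-symmetric semigroups.

A second extension, restricted to $\C=\N^d$, is due to Cisto, DiPasquale, Failla, Flores, Peterson and Utano \cite{CDFFPU}. Let $\Delta$ be the set of points of $\N^d$ lying coordinatewise below some gap. Their \emph{generalized Wilf conjecture} reads
\begin{equation}\label{generalized}
e\,|S \cap \Delta| \,\ge\, d\,|\Delta|.
\end{equation}
They showed that it implies Conjecture~\ref{conj} for $\N^d$, and proved it for irreducible and for monomial semigroups. See \cite{BCD} for more families. We do not prove \eqref{generalized}.

\subsection{From orders to linear forms}

\begin{lemma}\label{linear}
Let $\prec$ be as in Conjecture~\ref{conj}, let $\varphi \in \C$, and let $D=\{x \in \C \mid x \preceq \varphi\}$. There is a linear form $\ell$, positive on $K \setminus \{0\}$, such that $D=\{x \in \C \mid \ell(x) \le \ell(\varphi)\}$.
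\end{lemma}
\begin{proof}
Extend $\prec$ to a translation-invariant total order on $\Z^p$. Let $H$ be a finite set of nonzero generators of $\C$, and set $D'=(D+H)\setminus D$. The finitely many integer vectors
$$
h \ \ (h \in H), \qquad \varphi-x \ \ (x \in D \setminus \{\varphi\}), \qquad x-\varphi \ \ (x \in D')
$$
are all $\succ 0$. Hence $0$ is not a convex combination of them with rational coefficients, nor therefore with real ones. So some linear form $\ell$ is positive on all of them. It has the required properties, since $H$ spans the cone $K$ and $\C \setminus D \subseteq D'+\C$.
\end{proof}

\section{Gapsets in a cone}\label{section gapsets}

Replacing $\R^p$ by the linear span of $K$, we assume from now on that $\C=K \cap \Z^d$, where $K \subset \R^d$ is a pointed rational polyhedral cone of dimension $d$. The next definition is that of \cite{EF} when $\C=\N$.

\begin{definition}
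A \emph{gapset} in $\C$ is a finite set $G \subset \C \setminus \{0\}$ which meets $\{x,y\}$ whenever $x,y \in \C$ and $x+y \in G$.
\end{definition}

Thus the gapsets are exactly the complements in $\C$ of the $\C$-semigroups.

\begin{notation}\label{setting}
We fix a gapset $G$, we set $S=\C \setminus G$, and we denote by $P$ the set of minimal generators of $S$. We also fix a linear form $\ell$ which is positive on $K \setminus \{0\}$, and a real number $f \ge 0$ such that $\ell \le f$ on $G$. We call $\ell(x)$ the \emph{level} of $x$, and we set
$$
D=\{x \in \C \mid \ell(x) \le f\}, \qquad L=D \setminus G, \qquad \rho(x)=\ell(x)-f.
$$
\end{notation}

The set $D$ is finite, and $\C \setminus D \subseteq S$. In view of Lemma~\ref{linear}, our task is to show that $|P||L|>|D|$ if $d \ge 2$.

\subsection{Multiplicity and depth}
Choose an element $m \in S \setminus \{0\}$ of least level, and call it the \emph{multiplicity} of $G$. Clearly $m \in P$. Rescaling $\ell$ and $f$, we may and will assume that
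\begin{equation}\label{normal}
\ell(m)=1, \quad \textrm{ so that } \quad \ell(s) \ge 1 \ \textrm{ for all } s \in S \setminus \{0\}.
\end{equation}

\begin{definition}
The \emph{depth} is the integer $q=\lfloor f \rfloor+1$, i.e. the number of multiples of $m$ in $D$.
\end{definition}

For a numerical semigroup and $f=(c-1)/m$, this is the depth $\lceil c/m \rceil$ of \cite{EF}. A different extension of the depth to $\N^d$, designed for enumeration, is due to Li \cite{Li}.

\subsection{The canonical partitions}

\begin{definition}
Let $a \in S \setminus \{0\}$. The \emph{window} of $a$ is
$$
Z_a=\{z \in \C \setminus D \mid z-a \notin \C \setminus D\}.
$$
The \emph{$a$-filtration} associated to $G$ is the sequence of sets
$$
F_j(a)=\{z \in Z_a \mid z-ja \in \C \setminus G\}, \qquad j \ge 1.
$$
\end{definition}

So $Z_a$ consists of the first point outside $D$ of each maximal progression of difference $a$ in $\C$. In particular, every point of $\C \setminus D$ may be written in exactly one way as $z+ka$, with $z \in Z_a$ and $k \in \N$. Note also that, for $z \in \C$,
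\begin{equation}\label{in window}
0<\rho(z) \le \ell(a) \ \Longrightarrow \ z \in Z_a.
\end{equation}
For $z \in S$, we denote by $\mu_a(z)$ the largest $j \in \N$ such that $z-ja \in S$.

\begin{proposition}\label{partition}
Let $a \in S \setminus \{0\}$. Then $F_1(a) \supseteq F_2(a) \supseteq \cdots$, and the sets $-ja+F_j(a)$, for $j \ge 1$, partition $L$. Consequently,
\begin{equation}\label{count}
|L|=\sum_{z \in Z_a} \mu_a(z).
\end{equation}
\end{proposition}
\begin{proof}
The inclusions follow from $a+S \subseteq S$. If $z \in F_j(a)$, then $z-a \in S \subseteq \C$, whence $z-a \in D$ by definition of $Z_a$. So $z-ja \in S \cap D=L$. Conversely, for $x \in L$ there is exactly one $j \ge 1$ such that $x+ja \in Z_a$, and then $x+ja \in F_j(a)$. Finally, a point $z \in Z_a$ belongs to exactly $\mu_a(z)$ of the sets $F_j(a)$.
\end{proof}

\begin{remark}
For $\C=\N$ and $a=m$, this is the canonical partition of \cite{EF} up to two changes. The layers are counted downwards from the conductor, as in \cite{E2}, and in each layer we record the complement of the gapset. For $\C=\N$, equality \eqref{count} is a form of Selmer's formula \cite{Se}.
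\end{remark}

\subsection{An example}
Let $\C=\N^2$, and write $xy$ for the point $(x,y)$. Consider the gapset $G=\{10,01,11,30\}$, with $\ell(x,y)=(x+y)/2$ and $f=3/2$. Then $|D|=10$ and $L=\{00,20,02,21,12,03\}$. We may take $m=20$, and the depth is $2$. The filtrations for the generators $20$ and $21$ are
$$
\{40,22,41,32,23\} \supseteq \{40\} \quad \textrm{ and } \quad \{41,23,42,33,24\} \supseteq \{42\},
$$
respectively. Each of them accounts for the six elements of $L$.

\section{The case $q=1$}\label{section one}

\begin{proposition}\label{depth one}
If $d \ge 2$ and $q=1$, then $|P||L|>|D|$.
\end{proposition}
\begin{proof}
Here $f<1$. The points of $m+D$ have level at least $1$, so they belong to $S$. They have level less than $2$, so they belong to $P$ by \eqref{normal}.

Since $d \ge 2$, some extremal ray of $K$ does not contain $m$. If a sum of points of $K$ lies on that ray, then so does each summand. Hence the first nonzero point of $S$ on that ray belongs to $P$ but not to $m+D$. Thus $|P|>|D|$, and we are done since $0 \in L$.
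\end{proof}

\section{A lower bound on $|P||L|$}\label{section lower}

We now compare the windows of all minimal generators with that of $m$, which we simply denote by $Z=Z_m$.

\begin{notation}
For $\rho>0$ and $x \ge 0$, we set
$$
\theta_\rho(x)=|\{k \in \N \mid k+\rho \le x\}|=\max\big(0,\lfloor x-\rho \rfloor+1\big).
$$
For each $z \in Z$, we fix a decomposition $z=a_1+\dots+a_r$ with $a_i \in P$, and we call the $a_i$ the \emph{parts} of $z$. For the point $qm \in Z$, we take $m+\dots+m$. The \emph{weight} of $z$ is the nonnegative integer
$$
\omega(z)=\sum_{i=1}^r \theta_{\rho(z)}(\ell(a_i)).
$$
\end{notation}

\begin{proposition}\label{lower}
We have $|P||L| \ge \sum_{z \in Z} \omega(z)$.
\end{proposition}
\begin{proof}
Let $a \in P$. The maps $z \mapsto z+km$, for $k \in \N$, are injective on $Z$ and have pairwise disjoint images. By \eqref{in window}, we have $z+km \in Z_a$ whenever $k+\rho(z) \le \ell(a)$. Moreover $\mu_a(z+km) \ge \mu_a(z)$, since $m \in S$. Therefore \eqref{count} yields
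$$
|L| \,\ge\, \sum_{z \in Z} \mu_a(z)\,\theta_{\rho(z)}(\ell(a)).
$$
Now $a$ occurs at most $\mu_a(z)$ times among the parts of $z$. Summing over $a \in P$ gives the result.
\end{proof}

In particular, only finitely many weights are nonzero. We shall use the following estimates.

\begin{lemma}\label{weights}
Let $z \in Z$ and $\rho=\rho(z)$.
\begin{enumerate}
\item[(i)] If $\rho \le 1$, then $\omega(z)>\ell(z)/(1+\rho)$.
\item[(ii)] If $\rho \le 1 \le f$, then $\omega(z)>(f+1)/2$.
\item[(iii)] If all parts of $z$ have level at least $\lambda>0$, then $\omega(z) \ge \ell(z)(1-\rho/\lambda)$.
\item[(iv)] We have $\omega(qm)=q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a$ be a part of $z$ and $k=\theta_\rho(\ell(a))$, so that $\ell(a)<k+\rho$. If $\rho \le 1$, then $k \ge 1$ by \eqref{normal}, whence $\ell(a)<k(1+\rho)$. Summing over the parts gives (i). Then (ii) follows from
$$
\frac{\ell(z)}{1+\rho}=1+\frac{f-1}{1+\rho} \,\ge\, \frac{f+1}2.
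$$
In case (iii) we have $k>\ell(a)-\rho \ge \ell(a)(1-\rho/\lambda)$, and we sum again. Finally, (iv) holds since $0<\rho(qm) \le 1$, and $\theta_\rho(1)=1$ for $0<\rho \le 1$.
\end{proof}

\section{Comparing the weights with $|D|$}\label{section rows}

In this section, up to the main theorem, we assume $d \ge 2$ and $q \ge 2$. Thus $f \ge 1$.

\subsection{Rows}
Write $m=tv$, where $t \ge 1$ is an integer and $v \in \C$ is a \emph{primitive} vector, i.e. a nonzero one with globally coprime coordinates. Then $\ell(v)=1/t$. Let $\pi \colon \R^d \to \R^{d-1}$ be a linear map with kernel $\R v$ such that $\pi(\Z^d)=\Z^{d-1}$, and set $Y=\pi(K) \cap \Z^{d-1}$. We have $Y \not= \{0\}$ since $d \ge 2$. Each nonzero element of $Y$ is a positive multiple of a unique primitive element of $Y$.

For $y \in Y$, the set $K \cap \pi^{-1}(y)$ is a closed half-line of direction $v$. Let $\psi(y) \ge 0$ be the level of its endpoint. The lattice points of this half-line form an infinite progression $R_y$ of difference $v$, which we call a \emph{row}. The rows partition $\C$, and the \emph{central row} is $R_0=\N v$. Let $b(y)$ be the level of the first point of $R_y$. For all $y,y' \in Y$ and $j \in \N$, we have
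\begin{gather}
\psi(jy)=j\psi(y), \qquad \psi(y) \le b(y)<\psi(y)+1/t, \label{psi} \\
b(y+y') \le b(y)+b(y'). \label{subadditive}
\end{gather}
Indeed, $K$ is a cone, consecutive lattice points of $\pi^{-1}(y)$ differ in level by $1/t$, and $R_y+R_{y'} \subseteq R_{y+y'}$. Observe that $Z \cap R_y$ consists of the first $t$ points of $R_y \setminus D$.

\begin{definition}
The \emph{balance} of the row $R_y$ is the integer
$$
B(y)=\sum_{z \in Z \cap R_y} \omega(z)\,-\,|D \cap R_y|.
$$
\end{definition}

A row disjoint from $D$ has nonnegative balance, and Proposition~\ref{lower} reads
\begin{equation}\label{sum of balances}
|P||L|-|D| \,\ge\, \sum_{y \in Y} B(y).
\end{equation}

\begin{lemma}\label{balance}
If $y \in Y$ and $\psi(y) \le f$, then
\begin{equation}\label{any row}
B(y) \,>\, t\Big(b(y)-\frac f2\Big)+\frac t2-1.
\end{equation}
Moreover $B(0)=0$ if $t=1$, and for all $t \ge 1$ we have
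\begin{equation}\label{central row}
B(0) \,>\, -\frac{(t-1)(f-1)}2-1.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{psi} we have $b(y)<f+1/t$. It follows that
$$
|D \cap R_y|=\lfloor t(f-b(y)) \rfloor+1 \,\le\, t(f-b(y))+1.
$$
It also follows that the first point of $R_y \setminus D$ has level at most $f+1/t$. So the $t$ points of $Z \cap R_y$ satisfy $\rho \le 1$, and each has weight greater than $(f+1)/2$ by Lemma~\ref{weights}(ii). This gives \eqref{any row}.

For $y=0$, one of these $t$ points is $qm$, of weight $q>f$. Hence
$$
B(0)>f+(t-1)(f+1)/2-(tf+1),
$$
which is \eqref{central row}. If $t=1$, then $|D \cap R_0|=q$ and so $B(0)=0$.
\end{proof}

\subsection{Pairing the rows}
The right-hand side of \eqref{any row} is negative for rows starting at a low level. We match these with rows starting at a high level.

\begin{notation}
Let $y \in Y$ be primitive. We denote by $J(y)$ the largest $j \in \N$ such that $R_{jy}$ meets $D$, and we set
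$$
\sigma(y)=b\big((J(y)+1)y\big)-f, \qquad T(y)=\sum_{j=1}^{J(y)} B(jy).
$$
\end{notation}

Note that $\sigma(y)>0$.

\begin{proposition}\label{pairing}
Let $y \in Y$ be primitive, and let $J=J(y)$, $\sigma=\sigma(y)$. Then
$$
T(y) \ge 0 \qquad \textrm{and} \qquad T(y) \ge \frac J2\,(t\sigma+t-2).
$$
\end{proposition}
\begin{proof}
Let $1 \le j \le J$ and $j'=J+1-j$. By \eqref{psi}, both $\psi(jy)$ and $\psi(j'y)$ are at most $\psi(Jy) \le b(Jy) \le f$. By \eqref{subadditive}, we have $b(jy)+b(j'y) \ge f+\sigma$. Therefore \eqref{any row} yields
$$
B(jy)+B(j'y) \,>\, t\sigma+t-2 \,>\, -1.
$$
The left-hand side is an integer, so it is nonnegative. Summing over $j$ gives both inequalities.
\end{proof}

\begin{corollary}\label{three terms}
For every primitive $y \in Y$ and every $j>J(y)$, we have
$$
|P||L|-|D| \,\ge\, B(0)+T(y)+B(jy).
$$
\end{corollary}
\begin{proof}
The sum in \eqref{sum of balances} is made up of $B(0)$, of the $T(y')$ for $y' \in Y$ primitive, and of the $B(j'y')$ for $y'$ primitive and $j'>J(y')$. All these terms are nonnegative, except possibly $B(0)$.
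\end{proof}

\subsection{The central row}
It remains to make up for the deficit of the central row. We shall do so with a row lying just outside $D$.

\begin{lemma}\label{parts}
If the row $R_y$ is disjoint from $D$, then no point of $Z \cap R_y$ has a part in $R_0$.
\end{lemma}
\begin{proof}
A point $z \in Z \cap R_y$ is one of the first $t$ points of $R_y$, so $\ell(z)<b(y)+1$. If it had a part $a \in R_0$, then $z-a$ would be a point of $R_y$ of level at most $\ell(z)-1<b(y)$, which is impossible.
\end{proof}

\begin{proposition}\label{t=1}
If $t=1$, then $|P||L|>|D|$.
\end{proposition}
\begin{proof}
Let $x$ be a point of $\C \setminus R_0$ of least level. Write $\pi(x)=ky$ with $k \ge 1$ and $y$ primitive, and let $J=J(y)$. The row $R_{(J+k)y}$ is disjoint from $D$. Let $z$ be its first point, so that $z \in Z$. By \eqref{subadditive},
$$
\ell(z) \le b(Jy)+b(ky) \le f+\ell(x).
$$
By Lemma~\ref{parts} and the choice of $x$, each part of $z$ has level at least $\ell(x) \ge \rho(z)$. Hence $B((J+k)y)=\omega(z) \ge 1$. Since $B(0)=0$ and $T(y) \ge 0$, Corollary~\ref{three terms} concludes the proof.
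\end{proof}

\begin{proposition}\label{t>1}
If $t \ge 2$, then $|P||L|>|D|$.
\end{proposition}
\begin{proof}
Choose a primitive $y \in Y$ with $b(y)$ minimal. This is possible since $\C$ has finitely many points below any given level. We claim that
\begin{equation}\label{off center}
\ell(a) \ge b(y) \quad \textrm{ for all } a \in S \setminus R_0.
\end{equation}
Indeed, write $\pi(a)=ky'$ with $k \ge 1$ and $y'$ primitive. If $k=1$, then $b(y') \le \ell(a)$. If $k \ge 2$, then \eqref{psi} and \eqref{normal} give
$$
b(y')<\frac{\ell(a)}k+\frac1t \le \frac{\ell(a)}2+\frac12 \le \ell(a).
$$
As $b(y) \le b(y')$, the claim follows.

Let $J=J(y)$, $\sigma=\sigma(y)$ and $\lambda=(f+\sigma)/(J+1)$. We have $\lambda \le b(y)$ by \eqref{subadditive}. The row $R_{(J+1)y}$ is disjoint from $D$, and it meets $Z$ in $t$ points $z_0,\dots,z_{t-1}$ satisfying
$$
\rho(z_i)=\sigma+i/t, \qquad \ell(z_i) \ge (J+1)\lambda.
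$$
By Lemma~\ref{parts} and \eqref{off center}, all parts of $z_i$ have level at least $\lambda$. Therefore
\begin{equation}\label{outer}
\omega(z_i) \,\ge\, (J+1)(\lambda-\rho(z_i)) \,=\, f-J\sigma-(J+1)\,\frac it.
\end{equation}
This follows from Lemma~\ref{weights}(iii) if $\rho(z_i) \le \lambda$, and from $\omega(z_i) \ge 0$ otherwise.

By Corollary~\ref{three terms}, it suffices to show that $E=B(0)+T(y)+B((J+1)y)$ is positive. We bound its first two terms by \eqref{central row} and Proposition~\ref{pairing}.

\smallskip
{\tiny $\bullet$} Assume $t=2$. Then $B((J+1)y) \ge \omega(z_0) \ge f-J\sigma$, whence
$$
E \,>\, -\frac{f+1}2+J\sigma+(f-J\sigma) \,=\, \frac{f-1}2 \,\ge\, 0.
$$

{\tiny $\bullet$} Assume $t \ge 3$. As the weights are nonnegative, \eqref{outer} gives
$$
B((J+1)y) \,\ge\, \frac12\sum_{i=0}^{t-1}\omega(z_i) \,\ge\, \frac t2(f-J\sigma)-\frac{(J+1)(t-1)}4.
$$
Hence
\begin{align*}
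E \,&>\, -\frac{(t-1)(f-1)}2-1+\frac J2(t\sigma+t-2) \\
&\qquad +\frac t2(f-J\sigma)-\frac{(J+1)(t-1)}4 \\
&=\, \frac{f-1}2+\frac{(J+1)(t-3)}4 \,\ge\, 0. \qedhere
\end{align*}
\end{proof}

\subsection{Main result}
All cases have now been covered.

\begin{theorem}\label{main}
Let $\C$ be an integer cone of dimension $d \ge 2$, and let $S$ be a $\C$-semigroup of embedding dimension $e$. Let $\ell$ be a linear form which is positive on $K \setminus \{0\}$, and let $f \ge 0$. If $D=\{x \in \C \mid \ell(x) \le f\}$ contains all the gaps of $S$, then
$$
e\,|S \cap D| \,\ge\, |D|+1.
$$
\end{theorem}
\begin{proof}
Apply Proposition~\ref{depth one} if $q=1$, and Proposition~\ref{t=1} or~\ref{t>1} if $q \ge 2$.
\end{proof}

\begin{corollary}
Conjecture~\ref{conj} is true.
\end{corollary}
\begin{proof}
Let $\varphi$ be the Frobenius element of $S$ and $D=\{x \in \C \mid x \preceq \varphi\}$. This set contains all the gaps, and Theorem~\ref{main} applies to it by Lemma~\ref{linear}. We have $|S \cap D|=n$ and $|D|=n+g$.
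\end{proof}

\begin{remark}
For $d=1$ the central row is the only one, and nothing offsets its deficit. For a numerical semigroup of conductor $c$, Proposition~\ref{lower} and Lemma~\ref{weights}(i) still give $en>c/2$, but they fall short of Wilf's inequality.
\end{remark}

\section{Going further}\label{section further}

Theorem~\ref{main} makes no distinction between the dimensions $d \ge 2$. Here we show, in two situations, that the weights yield a bound proportional to $d$, as \eqref{generalized} would suggest. We keep Notation~\ref{setting}, with no restriction on $d$ or $q$.

\subsection{The case $\C=\N^d$}

\begin{theorem}\label{orthant}
If $\C=\N^d$, then $|P||L| \ge d|D|/3$.
\end{theorem}
\begin{proof}
Let $u_1,\dots,u_d$ be the unit vectors, let $\ell_j=\ell(u_j)$, and write $z^{(j)}$ for the $j$th coordinate of $z$. Applying \eqref{count} to the empty gapset and to $a=u_j$, we get
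\begin{equation}\label{coordinate}
|D|=\sum_{z \in \N^d,\ 0<\rho(z) \le \ell_j} z^{(j)}.
\end{equation}
For each $j$, we define a function $\omega_j$ on $Z$ whose sum is at least $|D|/3$.

\smallskip
{\tiny $\bullet$} If $\ell_j>1$, set $\omega_j(z)=z^{(j)}\theta_{\rho(z)}(\ell_j)/3$. Here $m^{(j)}=0$, since $\ell(m)=1$. Writing the points in \eqref{coordinate} as $z+km$ with $z \in Z$ and $k \in \N$, we find $\sum_{z \in Z}\omega_j(z)=|D|/3$.

\smallskip
{\tiny $\bullet$} If $\ell_j \le 1$, set $\omega_j(z)=z^{(j)}\ell_j/(1+\rho(z))$ if $\rho(z) \le 1$, and $\omega_j(z)=0$ otherwise. Let $h=\lfloor 1/\ell_j \rfloor \ge 1$. For $1 \le k \le h$, translation by $(k-1)u_j$ maps the points in \eqref{coordinate} to points satisfying $(k-1)\ell_j<\rho \le k\ell_j \le 1$, and does not decrease their $j$th coordinate. These points lie in $Z$ by \eqref{in window}. Hence
$$
\sum_{z \in Z}\omega_j(z) \,\ge\, \frac{h\ell_j}{1+h\ell_j}\,|D| \,\ge\, \frac{h}{2h+1}\,|D| \,\ge\, \frac{|D|}3.
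$$

By Proposition~\ref{lower}, it remains to show that $\omega(z) \ge \sum_j \omega_j(z)$ for all $z \in Z$. Let $\rho=\rho(z)$. If $\rho \le 1$, this follows from Lemma~\ref{weights}(i), since for $\ell_j>1$ we have
$$
\theta_\rho(\ell_j) \le \ell_j+1-\rho \le (2-\rho)\ell_j \le \frac{3\ell_j}{1+\rho}.
$$
If $\rho>1$, then $\theta_\rho(x+x') \ge \theta_\rho(x)+\theta_\rho(x')$ for all $x,x' \ge 0$. Splitting each part of $z$ into unit vectors, we obtain $\omega(z) \ge \sum_j z^{(j)}\theta_\rho(\ell_j) \ge \sum_j \omega_j(z)$.
\end{proof}

Together with Lemma~\ref{linear}, this proves \eqref{third}. The factor $d/3$ cannot be replaced by anything larger than $d$. For instance, take $G=\{u_1\}$ and an order in which $u_1$ is the least nonzero element. The minimal generators are $2u_1$, $3u_1$, and $u_j$, $u_1+u_j$ for $j \ge 2$. So $e=2d$ and $n=g=1$.

\subsection{The case of large $f$}

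\begin{proposition}
Fix an integer cone $\C$ of dimension $d$ and the form $\ell$, without the normalization \eqref{normal}. As $f \to \infty$, we have
$$
|P||L| \,\ge\, \Big(\frac d2-O(f^{-1/2})\Big)|D|,
$$
uniformly over all gapsets $G \subset D$.
\end{proposition}
\begin{proof}
The number of points of $\C$ of level at most $x$ is $N(x)=Vx^d+O(x^{d-1})$ for some $V>0$. Let $u=\ell(m)$ and $X=\{z \in \C \mid f<\ell(z) \le f+u\} \subseteq Z$. By Lemma~\ref{weights}(i), applied to the form $\ell/u$, each point of $X$ has weight at least $\max(1,f/(2u))$.

If $u>f$, Proposition~\ref{lower} gives $|P||L| \ge |X| \ge N(2f)-N(f)$, which suffices since $2^d-1 \ge d$. If $u \le f$, let $k=\lceil \sqrt f/u \rceil$. For $0 \le i<k$, translation by $im$ maps the layer $f-iu<\ell \le f-(i-1)u$ of $\C$ into $X$. Since $(k-1)u<\sqrt f$, it follows that
$$
k|X| \ge N(f+u)-N(f-(k-1)u) \ge dVku\,(f-\sqrt f)^{d-1}-O(f^{d-1}).
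$$
As $ku \ge \sqrt f$, we get $|X| \ge (1-O(f^{-1/2}))\,dVuf^{d-1}$. Multiplying by $f/(2u)$ and using Proposition~\ref{lower} yields the claim.
\end{proof}

\subsection{A question}

\begin{question}
In the setting of Notation~\ref{setting}, does the inequality $|P||L| \ge d|D|$ hold for every integer cone of dimension $d$?
\end{question}

For $d=1$ this is Wilf's question, and for $\C=\N^d$ a positive answer would follow from \eqref{generalized}. A more modest aim would be to extend Theorem~\ref{orthant} to all cones, with any absolute constant in place of $3$.

\begin{thebibliography}{99}

\bibitem{Al} \emph{A proof of Wilf's conjecture and its equality case for (almost) every numerical semigroup}, preprint (2026), arXiv:2612.15621.

\bibitem{BCD} O. P. Bhardwaj, C. Cisto and P. Deshpande, \emph{Structure of gaps and generalized Wilf's conjecture}, preprint (2026), arXiv:2611.20086.

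\bibitem{BGS} O. P. Bhardwaj, K. Goel and I. Sengupta, \emph{Affine semigroups of maximal projective dimension}, Collect. Math. 74 (2023), 703--727.

\bibitem{CDFFPU} C. Cisto, M. DiPasquale, G. Failla, Z. Flores, C. Peterson and R. Utano, \emph{A generalization of Wilf's conjecture for generalized numerical semigroups}, Semigroup Forum 101 (2020), 303--325.

\bibitem{E1} S. Eliahou, \emph{Wilf's conjecture and Macaulay's theorem}, J. Eur. Math. Soc. 20 (2018), 2105--2129.

\bibitem{E2} S. Eliahou, \emph{A graph-theoretic approach to Wilf's conjecture}, Electron. J. Combin. 27 (2020), Paper 2.15.

\bibitem{EF} S. Eliahou and J. Fromentin, \emph{Gapsets and numerical semigroups}, J. Combin. Theory Ser. A 169 (2020), 105129.

\bibitem{FPU} G. Failla, C. Peterson and R. Utano, \emph{Algorithms and basic asymptotics for generalized numerical semigroups in $\N^d$}, Semigroup Forum 92 (2016), 460--473.

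\bibitem{FGH} R. Fr\"oberg, C. Gottlieb and R. H\"aggkvist, \emph{On numerical semigroups}, Semigroup Forum 35 (1987), 63--83.

\bibitem{GMV} J. I. Garc\'ia-Garc\'ia, D. Mar\'in-Arag\'on and A. Vigneron-Tenorio, \emph{An extension of Wilf's conjecture to affine semigroups}, Semigroup Forum 96 (2018), 396--408.

\bibitem{Li} S. Li, \emph{On the number of generalized numerical semigroups}, arXiv:2212.13740.

\bibitem{Se} E. S. Selmer, \emph{On the linear Diophantine problem of Frobenius}, J. Reine Angew. Math. 293/294 (1977), 1--17.

\bibitem{W} H. S. Wilf, \emph{A circle-of-lights algorithm for the ``money-changing problem''}, Amer. Math. Monthly 85 (1978), 562--565.

\bibitem{Z} A. Zhai, \emph{An asymptotic result concerning a question of Wilf}, preprint (2011), arXiv:1111.2779.

\end{thebibliography}

\end{document}
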